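\documentclass[a4paper,aps,prd,10pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\varepsilon}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\cV{{\cal V}}
\def\cL{{\cal L}}

\begin{document}

\title{All overtones of asymptotically flat and de Sitter black holes\\ via time-domain integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that arbitrarily high overtones can be calculated by time-domain integration, for asymptotically flat as well as asymptotically de Sitter black holes and at every multipole number. The Prony method is applied to the Taylor coefficients of the Laplace-transformed profile with respect to the logarithm of the frequency. In these coefficients the quasinormal modes grow exponentially, while the power-law tail stays bounded. One run of the standard characteristic scheme with step $h$, up to a time of order $\ln(1/h)$, then gives the modes in any prescribed window without an initial guess. The error is $O(h^2)$ and has a complete expansion in $h^2$, whose leading term we find explicitly. From a signal known to accuracy $\delta$, every excited overtone is recovered with error $O(\delta^\vartheta)$ for any $\vartheta<1$, whether or not a tail is present.
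\end{abstract}

\maketitle

\section{Introduction}

Overtones of black holes are needed to describe the early ringdown \cite{Giesler}, and they are sensitive to the geometry near the event horizon \cite{KZ}. The Frobenius method \cite{Leaver85} gives them precisely, but it needs an equation with polynomial coefficients and a starting value for each mode. Time-domain integration \cite{GPP} needs neither. It is therefore natural to ask how much of the spectrum it can deliver.

Dubinsky \cite{Dubinsky} showed numerically that time-domain integration followed by a Prony fit reproduces five modes of the Schwarzschild--de Sitter black hole at the lowest multipoles. He attributed this to the absence of power-law tails \cite{Price}. For asymptotically flat black holes, where such fits give little beyond the fundamental mode \cite{Abdalla}, he suggested adding a small artificial cosmological constant.

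Other work on the asymptotically flat case shows the same difficulty. Two overtones were extracted for rapidly rotating black holes in \cite{Dorband}, and the limitations of fits with free frequencies were examined in \cite{Baibhav}. The recent matrix-pencil framework of \cite{Rendu} obtains the fundamental modes and the first overtone, with empirically calibrated errors. Rigorous bounds for extracting a few modes were given by Li \cite{Li1,Li2}. In these bounds the unmodelled part of the signal enters as an additive error, so they give no control of a mode that is weaker than the tail.

Here we show that the tail can be overcome without changing the metric or the integration scheme. For a broad class of static black holes we prove the following.
\begin{itemize}
\item The modes in an arbitrarily large window are obtained from a single profile. The error is $O(h^2)$, and Richardson extrapolation raises the order as far as desired (Theorem~\ref{main}).
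\item A noise of size $\delta$ leads to an error $O(\delta^\vartheta)$ with $\vartheta$ arbitrarily close to one, for every excited overtone (Theorem~\ref{noise}).
\end{itemize}
To our knowledge, convergence of a time-domain calculation to arbitrary overtones has not been proved before for either type of asymptotics. Our results are analytic, and we report no new numerical integrations.

Several ingredients are known. Analytic continuation in the frequency and the Prony method were both applied to the Schwarzschild problem by Bachelot and Motet-Bachelot \cite{Bachelot}; see also \cite{Leaver86}. The Prony method is a form of Pad\'e approximation \cite{Weiss}, and the recovery of poles from Taylor coefficients goes back to Hadamard and de Montessus de Ballore \cite{Montessus}. Singular values are used for this purpose in \cite{Gonnet,Beauduin}. The idea of uniformizing a Riemann surface before approximating is taken from Costin and Dunne \cite{Costin}. Matching the number of coefficients to the noise is standard in analytic extrapolation \cite{Demanet}, and modified equations are a classical tool for difference schemes \cite{Warming}. Our contribution is the extraction procedure and its complete error analysis, including that of the scheme.

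Section~\ref{sec:eq} fixes the class of wave equations. Section~\ref{sec:methods} describes the methods and establishes their basic properties. Section~\ref{sec:qnm} contains the two theorems and a comparison with the data of \cite{Dubinsky}. The Conclusions state what remains open.

\section{The metric and the wave equation}\label{sec:eq}

We consider the line element
\be
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2(d\theta^2+\sin^2\theta\, d\phi^2),\qquad r_e<r<r_c,
\ee
and perturbations that obey
\be\label{wave}
\partial_t^2\Psi-\partial_x^2\Psi+V\Psi=0,\qquad V=f(r)U(r),\qquad dx=\frac{dr}{f(r)}.
\ee
Throughout we make two assumptions.
\begin{itemize}
\item[(H1)] The functions $f>0$ and $U$ are real and smooth on $(r_e,r_c)$. Both are analytic at $r_e$, where $f$ has a simple zero.
\item[(H2)] Either the same holds at a cosmological horizon $r_c<\infty$, or $r_c=\infty$ and $f,U$ are analytic in $1/r$ at infinity, with $f=1+O(r^{-1})$ and $U=O(r^{-2})$.
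\end{itemize}
The functions need not be rational. The basic example is
\be
f=1-\frac{2M}{r}-\frac{\Lambda r^2}{3},\qquad U_e=\frac{\ell(\ell+1)}{r^2},\qquad U_g=\frac{\ell(\ell+1)}{r^2}-\frac{6M}{r^3},
\ee
for electromagnetic and axial gravitational perturbations, with $0\le 9\Lambda M^2<1$. The value $\Lambda=0$ is included.

The tortoise coordinate $x$ covers the real line, and $V$ and all its $x$-derivatives are bounded and integrable. We fix $\nu\ge0$ such that $V\ge-\nu^2$; in the example $\nu=0$. The surface gravity of a horizon is $\kappa=|df/dr|/2$. We fix a unit of length and write $s=-i\omega$. A prime denotes $d/dx$, and $C$ denotes a constant that may change from line to line.

\section{Methods for finding the quasinormal modes}\label{sec:methods}

\subsection{Time-domain integration}

Let $h$ be the step in the null coordinates $t\mp x$, and put
$$a=h/2,\qquad \ep=a^2 .$$
The scheme of \cite{GPP}, in the form used in \cite{Dubinsky}, is
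\be\label{scheme}
\Phi(t+a,x)+\Phi(t-a,x)=\Big(1-\frac{\ep}{2}V(x)\Big)\big[\Phi(t,x+a)+\Phi(t,x-a)\big],
\ee
where $x\in x_0+a\mathbb Z$ and $t=a,2a,\dots$. We start from a point source: $\Phi(0,\cdot)=0$ and $\Phi(a,\cdot)={\bf e}$, where ${\bf e}$ equals $1$ at $x_0$ and $0$ elsewhere. The solution then lives on the usual null grid inside a light cone. The profile is
\be
\psi_n=\Phi(t_n,x_0),\qquad t_n=(n+\tfrac12)h,\qquad n=0,1,2,\dots
\ee

Write the right-hand side of (\ref{scheme}) as $2B\Phi$. For small $h$ the operator $B$ is self-adjoint on square-summable sequences with the weight $(1-\ep V/2)^{-1}$, and
$$\|B\|\le 1+\ep\nu^2/2\le\cosh a\nu .$$
We have $\Phi(na,\cdot)={\cal U}_{n-1}(B){\bf e}$, where ${\cal U}_{n-1}$ is the Chebyshev polynomial of the second kind. Hence
\be\label{growth}
\|{\cal U}_{n-1}(B)\|\le n e^{\nu na},\qquad |\psi_n|\le (t_n/a)\,e^{\nu t_n}.
\ee
For $\re s>\nu$ the sum $\hat\Phi=\sum_n\Phi(na,\cdot)e^{-sna}$ therefore converges and satisfies
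\be\label{Fh}
\cL\hat\Phi={\bf e},\quad \cL=2(\cosh sa-B),\qquad F_h(s)\equiv\frac h2\sum_{n\ge0}\psi_ne^{-st_n}=a\hat\Phi(x_0).
\ee
On a compact subset of $\re s>\nu$, the point $s^2$ stays away from $(-\infty,\nu^2]$, and $\cosh sa=1+\ep s^2/2+O(\ep^2)$. The spectrum of $B$ lies in $(-\infty,1+\ep\nu^2/2]$. On such a set we thus have, for small $h$,
\be\label{resolvent}
\|\cL^{-1}\|\le Ca^{-2}.
\ee

\subsection{The Prony method in the logarithm of the frequency}\label{sec:prony}

Choose a frequency scale $\sigma>\nu$ and introduce the variable $\zeta$ by
\be
s=\sigma e^{\zeta},\qquad \omega=i\sigma e^\zeta .
\ee
The branch point $\omega=0$, which produces the tail, is sent to infinity. We look for the modes in a window $|\zeta|<R$. For $R>\pi$ this window contains all frequencies of the physical sheet $|\im\zeta|\le\pi$ with $\big|\ln|\omega/\sigma|\big|<\sqrt{R^2-\pi^2}$.

Define weights by $\exp(-\sigma te^\zeta)=\sum_kw_k(t)\zeta^k$, that is,
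$$w_0=e^{-\sigma t},\qquad w_{k+1}=-\frac{\sigma t}{k+1}\sum_{l=0}^k\frac{w_{k-l}}{l!}.$$
Given an integer $N$ and samples $\tilde\psi_n$ for $t_n\le T$, the procedure has three steps.
\begin{enumerate}
\item Form the moments
\be\label{moments}
b_k=R^k\,\frac h2\sum_{t_n\le T}\tilde\psi_n\,w_k(t_n),\qquad k\le N .
\ee
\item Put $L=\lfloor\sqrt N\rfloor$ and $m=N-2L$. For $p=0,\dots,L$, let $E_p$ be the least singular value of the Hankel matrix $H_p=(b_{m+k+l})$, $0\le k\le L$, $0\le l\le p$. Choose $p$ that minimizes $N^p(1+E_p)$.
\item Take a unit vector $(q_0,\dots,q_p)$ with $\|H_pq\|=E_p$, and find the roots $z$ of $Q(z)=\sum_lq_lz^l$. The outputs are the points $\zeta=R/z$ and their frequencies $i\sigma e^{R/z}$.
\end{enumerate}
Steps 2 and 3 are a least-squares Prony fit of the sequence $b_k$, with an automatic choice of the number of exponentials.

The reason for Step 1 is as follows. Let $F(\zeta)$ be meromorphic in $|\zeta|\le R$ and regular at $\zeta=0$ and on $|\zeta|=R$. Put $g(z)=z^{-1}F(R/z)$. The integral of $z^kg/2\pi i$ over a large circle equals $R^kF^{(k)}(0)/k!$. Shrinking the circle to $|z|=1$ gives
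\be\label{residues}
\Big|R^k\frac{F^{(k)}(0)}{k!}-\sum_{|z|>1}\mathop{\rm Res}z^kg(z)\Big|\le\max_{|\zeta|=R}|F| .
\ee
Each pole in the window thus contributes a growing exponential, and everything else is bounded.

The next lemma shows that Steps 2 and 3 recover these exponentials. It allows multiple poles and arbitrarily small residues, since we cannot exclude either. For a polynomial, $\|\cdot\|$ is the Euclidean norm of its coefficients, and roots are counted with multiplicity.

\begin{lemma}\label{prony}
Let $z_1,\dots,z_J$ be distinct points, $\mu_j$ positive integers, and $P=\sum_j\mu_j$. Let the discs $|z-z_j|\le3\eta$ be disjoint and contained in $|z|>1$, and put $\Delta_j=\{|z-z_j|\le\eta\}$. Suppose that $g=u_j/D_j$ on $\Delta_j$, where $u_j$ is holomorphic and $D_j$ is a monic polynomial of degree $\mu_j$ with all roots in $|z-z_j|\le\eta/2$. Suppose also that
\be\label{hyp}
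\Big|b_k-\sum_j\oint_{\partial\Delta_j}z^kg\,\frac{dz}{2\pi i}\Big|\le C_0,\qquad m\le k\le N .
\ee
Put ${\cal E}_j=N^{P+1}(|z_j|-\eta)^{-m}$. Let $Q_j$ be the monic polynomial formed from the roots of $Q$ in $|z-z_j|<2\eta$. There are $N_0$ and $C$, depending only on the $z_j$, $\mu_j$, $\eta$ and $C_0$, such that for $N\ge N_0$:
\begin{itemize}
\item[(a)] every root of $Q$ is a root of some $Q_j$, and $\deg Q_j\le\mu_j$;
\item[(b)] $\big|\oint_{\partial\Delta_j}\varphi\,Qg\,dz\big|\le C{\cal E}_j\max_{\Delta_j}|\varphi|$ for every $\varphi$ holomorphic on $\Delta_j$;
\item[(c)] if $|u_j|\ge1/C_0$ on $\Delta_j$, then $\deg Q_j=\mu_j$ and $\|Q_j-D_j\|\le C{\cal E}_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi$ holomorphic on the union of the $\Delta_j$, define
$$\langle\varphi\rangle_k=\sum_j\oint_{\partial\Delta_j}z^{m+k}\varphi\,g\,\frac{dz}{2\pi i},\qquad [\varphi]^2=\sum_{k=0}^L|\langle\varphi\rangle_k|^2 .$$
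Take $N$ so large that $L\ge P$. For a polynomial $S$ of degree at most $P$, let $HS$ be the Hankel matrix applied to its coefficients. By (\ref{hyp}),
\be\label{compare}
\big|\,\|HS\|-[S]\,\big|\le C\sqrt L\,\|S\| .
\ee
We also claim that
\be\label{mult}
[\varphi S]\le C\max|\varphi|\;[S].
\ee
Let $D=\prod_jD_j$. The polynomial that interpolates $\varphi$ at the roots of $D$ is
$$\sum_{l<P}\varphi_lz^l=\sum_j\oint_{\partial\Delta_j}\frac{D(y)-D(z)}{y-z}\,\frac{\varphi(y)}{D(y)}\,\frac{dy}{2\pi i},$$
so $|\varphi_l|\le C\max|\varphi|$. Since $Dg$ is holomorphic, $\langle\varphi S\rangle_k=\sum_l\varphi_l\langle S\rangle_{k+l}$. For the same reason $\langle DS\rangle_k=0$ for all $k$. This is a monic recurrence of order $P$ with bounded coefficients, so it bounds $\langle S\rangle_{L+1},\dots,\langle S\rangle_{L+P-1}$ by $C[S]$. This proves (\ref{mult}).

Since $[D]=0$, (\ref{compare}) gives $1+E_P\le C\sqrt L<N$ for large $N$. Comparing the selected order $p$ with the orders $P$ and $p-1$, we find
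\be\label{order}
p\le P,\qquad 1+E_p\le N^{P+1},\qquad 1+E_{p-1}\ge N(1+E_p)\quad\hbox{if }p\ge1 .
\ee
In particular, $[Q]\le CN^{P+1}$. Apply (\ref{mult}) with $S=Q$ and with the function equal to $z^{-m}\varphi$ on $\Delta_j$ and to zero on the other discs. The term $k=0$ gives (b).

Next write $Q=c\prod(z-y)$, the product being over its roots. Then $1=\|Q\|\le|c|\prod(1+|y|)$. For $z\in\Delta_j$ and $|y-z_j|\ge2\eta$ we have $|z-y|\ge(1+|y|)/C$. The remaining roots are bounded, and so
\be\label{lower}
|Q/Q_j|\ge1/C\quad\hbox{on }\Delta_j .
\ee

To prove (a), put $S_j=Q_j$ if $\deg Q_j\le\mu_j$ and $S_j=D_j$ otherwise, and let $S=\prod_jS_j$. Then $1\le\|S\|\le C$. Define $\varphi=S/Q$ on the discs of the first kind and $\varphi=0$ on those of the second kind, where $Sg$ is holomorphic. By (\ref{lower}), $\varphi$ is holomorphic and bounded, and by construction $[S]=[\varphi Q]$. If $\deg S<p$, then (\ref{compare}) and (\ref{mult}) give
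$$E_{p-1}\le\|HS\|\le C(E_p+\sqrt L).$$
This contradicts (\ref{order}) for large $N$. Therefore
$$p\le\deg S=\sum_j\min(\deg Q_j,\mu_j)\le\sum_j\deg Q_j\le p .$$
Equality holds throughout, which is (a).

For (c), use (b) with $\varphi=z^kQ_j/(u_jQ)$, which is bounded by (\ref{lower}). It shows that the numbers
$$I_k=\oint_{\partial\Delta_j}z^k\frac{Q_j}{D_j}\,\frac{dz}{2\pi i},\qquad 0\le k<\mu_j,$$
are $O({\cal E}_j)$. The remainder of $Q_j$ on division by $D_j$ is the polynomial part of $D_j\sum_{k<\mu_j}I_kz^{-k-1}$. It is therefore $O({\cal E}_j)$, which tends to zero. If $\deg Q_j<\mu_j$, the remainder would be the monic polynomial $Q_j$ itself, and this is impossible for large $N$. Hence $\deg Q_j=\mu_j$, and the remainder is $Q_j-D_j$.
\end{proof}

\subsection{Frobenius series and the outgoing solutions}

For the Regge--Wheeler potential the continuation in the frequency is classical \cite{Leaver86,Bachelot}. We need it for a family of potentials, so we give a proof. Call $\cV(x,s,\ep)$ \emph{admissible} if it is a polynomial in $s^2$, in one or more complex parameters $\ep$, and in $V,V',V'',\dots$, and if every monomial contains $V$ or one of its derivatives.

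\begin{lemma}\label{jost}
For admissible $\cV$, the equation
\be\label{ode}
y''=(s^2+\cV)\,y,\qquad s=\sigma e^\zeta,
\ee
has solutions $y_\pm$ such that $y_\pm$ and $y_\pm'$ are entire in $(\zeta,\ep)$ and, for $|\im\zeta|<\pi/2$,
$$y_\pm=n_\pm(s)\,e^{\mp sx}\,(1+o(1)),\qquad x\to\pm\infty .$$
Here $n_\pm=1/\Gamma(1+s/\kappa)$ at a horizon and $n_+=1$ at flat infinity. In this strip $|y_\pm|+|y_\pm'|\le Ce^{\mp x\re s}$ for $\pm(x-x_0)\ge-1$, locally uniformly in $(\zeta,\ep)$. A solution $y_\pm$ can vanish identically in $x$ only if it belongs to a horizon and $s=-k\kappa$ with $k=1,2,\dots$.
\end{lemma}

\begin{proof}
Near the event horizon $X=e^{2\kappa x}$ is an analytic coordinate and $d/dx=2\kappa X\,d/dX$. Hence $\cV=\sum_{k\ge1}v_k(s,\ep)X^k$, where the $v_k$ are polynomials and $|v_k|\le CX_0^{-k}$ for some $X_0>0$, locally uniformly in $(s,\ep)$. Put
$$y_-=e^{sx}\sum_{k\ge0}d_kX^k,\qquad d_0=\frac1{\Gamma(1+s/\kappa)},\qquad 4\kappa^2k\,(k+s/\kappa)\,d_k=\sum_{l<k}v_{k-l}d_l .$$
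By induction $d_k$ is a polynomial divided by $\Gamma(k+1+s/\kappa)$, so it is entire. For large $k$ the recurrence gives $|d_k|X_0^k\le\max_{l<k}|d_l|X_0^l$. The series thus converges locally uniformly for $|X|<X_0$, and the linear equation (\ref{ode}) extends $y_-$ to all $x$. It can vanish identically only if $d_0=0$. A cosmological horizon is treated in the same way.

At flat infinity, choose $r_1$ so that for $|r|>r_1$ the functions $f$ and $U$ are analytic, $|f-1|<1/2$, and $\cV=O(r^{-2})$. In particular $|\arg f|<\pi/4$ there. We work on the universal cover of $|r|>r_1$, where $x(r)$ is holomorphic. In the sector $|\arg r+\im\zeta|<\pi/4$ we put $y_+=e^{-sx}Z$ and solve
\be\label{volterra}
Z(r)=1+\int_r^\infty\frac{1-e^{-2s[x(\bar r)-x(r)]}}{2s}\,\cV(\bar r)\,Z(\bar r)\,\frac{d\bar r}{f(\bar r)},
\ee
integrating along the ray $\bar r=\tau r$, $\tau\ge1$. On this ray $\re(s\,dx)>0$, so the first factor of the integrand is bounded by $1/|s|$. The $k$th term of the iteration is holomorphic in $(r,\zeta,\ep)$ and bounded by $(C/|sr|)^k/k!$. We obtain a holomorphic solution of (\ref{ode}) in the sector, with $Z\to1$ at infinity.

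The cover is simply connected, so this solution extends uniquely to all of it, and then along the real axis to all $x$. For $\zeta$ near any given value, the extension is determined by holomorphic Cauchy data at a fixed point of the sector. Hence it is entire in $(\zeta,\ep)$, and it never vanishes identically.

For $|\im\zeta|<\pi/4$ the sector contains the positive axis. On that axis (\ref{volterra}) defines a solution holomorphic in the whole strip $|\im\zeta|<\pi/2$, which equals $y_+$ by analytic continuation. The stated bounds follow from this equation, its derivative, and the horizon series.
\end{proof}

Let $W=y_+y_-'-y_-y_+'$. For $\cV=V$ the Green function is
\be
G(x,\bar x;\zeta)=\frac{y_-(\min(x,\bar x))\;y_+(\max(x,\bar x))}{W(\zeta)} .
\ee
The Wronskian does not vanish when $|\im\zeta|<\pi/2$ and $\re s>\nu$, because $-d^2/dx^2+V$ is self-adjoint and bounded below by $-\nu^2$. Thus $G$ is meromorphic in the whole $\zeta$-plane, and its poles are the quasinormal modes with $\omega\ne0$.

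In the flat case the strip $|\im\zeta|<\pi$ contains the usual modes. The rest of the plane contains the modes on and behind the branch cut, such as those of \cite{Leung}. In the de Sitter case $G$ has period $2\pi i$, so a frequency may occur in the window more than once.

Every mode is a zero of $W$. Conversely, a zero of $W$ is a mode unless $y_+$ or $y_-$ vanishes identically. This can happen only at $\omega=-ik\kappa$, and it does happen at the algebraically special frequency of the Regge--Wheeler equation \cite{Maassen}.

We call a zero of $W$ \emph{visible} if $y_-(x_0)y_+(x_0)\ne0$ there. A window contains finitely many zeros of $W$, and a nontrivial solution of (\ref{ode}) has isolated nodes. Hence, for all $x_0$ outside a discrete set, every mode in the window with $\omega\ne-ik\kappa$ is visible. At $\omega=-ik\kappa$ we can first divide $y_\pm$ by the factor that vanishes in $\zeta$ and then argue in the same way. So for all $x_0$ outside a discrete set, every mode in the window is a pole of $G(x_0,x_0;\zeta)$.

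\section{Quasinormal modes via time-domain integration}\label{sec:qnm}

\subsection{The effective potential of the scheme}

If the discretization error were treated as noise, the continuation to the overtones would amplify it. We avoid this loss by showing that, to any order in $h$, the scheme has the Green function of an equation of the form (\ref{ode}).

\begin{lemma}\label{modified}
For every $K\ge1$ there are an admissible potential $\cV_K$ and a polynomial $\gamma_K(s,\ep)=1+O(\ep)$ such that
\be\label{model}
F_h(s)=\frac{y_-(x_0)\,y_+(x_0)}{\gamma_K\,W}+O(h^{2K+1})
\ee
uniformly on compact subsets of $\re s>\nu$. Here $y_\pm$ and $W$ belong to $\cV_K$, with $\ep=h^2/4$ and $|\im\zeta|<\pi/2$. The potentials do not depend on $x_0$, and
\be\label{V1}
\cV_K=V+\ep\Big(\frac5{12}V^2+\frac{s^2}3V\Big)+O(\ep^2),\qquad \cV_{K+1}-\cV_K=O(\ep^{K+1}).
\ee
\end{lemma}

\begin{proof}
We first look for an equation $\chi''=\xi\chi+\lambda\chi'$ whose solutions satisfy $\cL\chi=0$ as formal series in $\ep$. For such solutions $\chi^{(n)}=\alpha_n\chi+\beta_n\chi'$, where
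$$\alpha_0=1,\quad\beta_0=0,\qquad\alpha_{n+1}=\alpha_n'+\xi\beta_n,\qquad\beta_{n+1}=\beta_n'+\alpha_n+\lambda\beta_n .$$
Expanding $\chi(x\pm a)$, we see that $\cL\chi=0$ holds if
\be\label{formal}
\xi=\frac2\ep\Big(\frac{\cosh sa}{1-\ep V/2}-1\Big)-\sum_{n\ge2}\frac{2\ep^{n-1}}{(2n)!}\,\alpha_{2n},\qquad
\lambda=-\sum_{n\ge2}\frac{2\ep^{n-1}}{(2n)!}\,\beta_{2n}.
\ee
Both sums carry a factor $\ep$, so (\ref{formal}) determines $\xi$ and $\lambda$ uniquely, order by order. The coefficients are polynomials in $s^2,V,V',\dots$. For $V\equiv0$ the solution is $\xi=s^2$, $\lambda=0$. Hence every monomial of $\xi-s^2$ and of $\lambda$ contains $V$ or a derivative of $V$. At $\ep=0$ we have $\alpha_4=V''+(s^2+V)^2$ and $\beta_4=2V'$, which gives
$$\xi=s^2+V+\ep\Big(\frac5{12}V^2+\frac{s^2}3V-\frac{V''}{12}\Big)+\dots,\qquad\lambda=-\frac\ep6V'+\dots$$

Now truncate $\xi$ and $\lambda$ after the order $\ep^K$. The substitution $\chi=y\exp\big(\frac12\int_{x_0}^x\lambda\big)$ leads to (\ref{ode}) with
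$$\cV_K=\xi-s^2+\lambda^2/4-\lambda'/2 .$$
This potential is admissible and satisfies (\ref{V1}).

Let $\chi_\pm$ correspond to $y_\pm$. Since $\lambda$ is integrable and $\alpha_n,\beta_n$ are bounded, each derivative of $\chi_\pm$ obeys the exponential bound of Lemma~\ref{jost}. Equations (\ref{formal}) hold up to $O(\ep^{K+1})$, so Taylor's theorem gives
\be\label{trunc}
|\cL\chi_\pm(x)|\le Ca^{2K+4}e^{-|x-x_0|\re s},\qquad\pm(x-x_0)\ge0 .
\ee

Consider the grid function ${\cal G}(x)=\chi_-(\min(x,x_0))\,\chi_+(\max(x,x_0))$. For $x\ne x_0$, $\cL{\cal G}$ obeys the bound (\ref{trunc}). At $x_0$, with the notation $\partial_a\chi=[\chi(x_0+a)-\chi(x_0-a)]/2a$, direct substitution gives
$$\cL{\cal G}=\tfrac12\big(\chi_-\cL\chi_++\chi_+\cL\chi_-\big)+a\Big(1-\frac\ep2V\Big)\big(\chi_+\partial_a\chi_--\chi_-\partial_a\chi_+\big).$$
Insert
$$\partial_a\chi=\sum_{n=0}^K\frac{\ep^n}{(2n+1)!}\big(\alpha_{2n+1}\chi+\beta_{2n+1}\chi'\big)+O(a^{2K+2}).$$
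The terms with $\alpha_{2n+1}$ cancel, and the Wronskian of $\chi_\pm$ at $x_0$ equals $W$. Therefore
$$\cL{\cal G}=a\gamma_KW\,{\bf e}+O(a^{2K+3}),\qquad\gamma_K=\Big(1-\frac\ep2V(x_0)\Big)\sum_{n=0}^K\frac{\ep^n\beta_{2n+1}(x_0)}{(2n+1)!}.$$
The error is measured in the square-summable norm, to which the points $x\ne x_0$ contribute $O(a^{2K+7/2})$.

By (\ref{Fh}) and (\ref{resolvent}), ${\cal G}=a\gamma_KW\hat\Phi+O(a^{2K+1})$. We evaluate this at $x_0$ and divide by $\gamma_KW$, which is bounded away from zero on the compact set for small $\ep$. The result is (\ref{model}).
\end{proof}

\subsection{Convergence to all overtones}

Fix $\rho\in(0,\pi/2)$ so small that
\be
\sigma_0\equiv\min_{|\zeta|\le\rho}\re(\sigma e^\zeta)-\nu>0 .
\ee
When $\nu=0$, any $\rho<\pi/2$ will do. Fix $R>\rho$ such that the Wronskian of the potential $V$ has no zero on $|\zeta|=R$; this excludes only a discrete set of radii. Let $\zeta_1,\dots,\zeta_J$ be its zeros in the window, $\mu_j$ their multiplicities, and $\omega_j=i\sigma e^{\zeta_j}$.

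\begin{theorem}\label{main}
Assume (H1) and (H2), and fix $A>0$ and an integer $K\ge0$. Apply the procedure of Sec.~\ref{sec:prony} to samples with $|\tilde\psi_n-\psi_n|\le\delta$, where
\be\label{regime}
N\le A\ln\frac1h,\qquad\delta\le\Big(\frac\rho R\Big)^N,\qquad T\ge\frac2{\sigma_0}\Big(N\ln\frac R\rho+\ln\frac1h\Big).
\ee
Then the following holds as $N\to\infty$, uniformly under these conditions.
\begin{itemize}
\item[(i)] Every output approaches one of the $\zeta_j$. The number of outputs that approach $\zeta_j$ is at most $\mu_j$ and at least the order of the pole of $G(x_0,x_0;\zeta)$ at $\zeta_j$.
\item[(ii)] If $\zeta_j$ is visible, exactly $\mu_j$ outputs approach it. For every $q$ with $|\zeta_j|/R<q<1$, the mean $\tilde\omega_j$ of their frequencies satisfies
\be\label{expansion}
\tilde\omega_j=\omega_j+\sum_{k=1}^Kc_{jk}h^{2k}+O\big(h^{2K+2}+q^N\big).
\ee
\item[(iii)] The coefficients $c_{jk}$ depend only on $V$ and the mode. The term $c_{j1}h^2$ is the first-order shift of the (mean) frequency under the perturbation
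\be\label{dV}
\delta V=\frac{h^2}{48}\big(5V^2-4\omega^2V\big).
\ee
\end{itemize}
\end{theorem}

For a simple mode, $\tilde\omega_j$ is just the computed frequency.

\begin{proof}
Choose $K'\ge\max(K,1)$ with $2K'+1\ge A\ln(R/\rho)$, so that $h^{2K'+1}\le(\rho/R)^N$. Let $F(\zeta,\ep)$ be the fraction in (\ref{model}) for the potential $\cV_{K'}$. By Lemma~\ref{jost} it is a quotient of entire functions, and $F(\zeta,0)=G(x_0,x_0;\zeta)$. Note that $\ep\to0$ as $N\to\infty$.

By Rouch\'e's theorem, for small $\ep$ the denominator has $\mu_j$ zeros near each $\zeta_j$ and no others in $|\zeta|\le R$. Moreover, $F$ is uniformly bounded on $|\zeta|=R$. Put $z_j=R/\zeta_j$ and $g(z)=z^{-1}F(R/z,\ep)$. Let $D_j$ be the monic polynomial whose roots are the images, under $\zeta\mapsto R/\zeta$, of the zeros near $\zeta_j$. For any fixed small $\eta$ and all large $N$, the function $g$ has the form required in Lemma~\ref{prony}.

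We now verify (\ref{hyp}). By definition, $b_k/R^k$ is the $k$th Taylor coefficient of
$$\tilde F(\zeta)=\frac h2\sum_{t_n\le T}\tilde\psi_n\exp(-\sigma t_ne^\zeta).$$
On $|\zeta|\le\rho$ the sample errors contribute at most $C\delta$ to this sum. By (\ref{growth}), the omitted times contribute at most
$$\sum_{t_n>T}t_ne^{-\sigma_0t_n}\le Ch^{-1}e^{-\sigma_0T/2}.$$
Together with Lemma~\ref{modified} and (\ref{regime}), this gives
\be\label{close}
|\tilde F-F|\le C\big(\delta+h^{-1}e^{-\sigma_0T/2}+h^{2K'+1}\big)\le C(\rho/R)^N,\qquad|\zeta|\le\rho .
\ee
By Cauchy's inequality, $b_k$ differs from $R^kF^{(k)}(0)/k!$ by at most $C$ for all $k\le N$. Now (\ref{hyp}) follows from (\ref{residues}), with $C_0$ independent of $N$, $h$, $T$ and the sample errors.

Since $\eta$ is arbitrarily small, Lemma~\ref{prony}(a) gives the first assertion of (i) and the upper bound. Suppose that the lower bound fails along a sequence with $N\to\infty$. On a subsequence the unit-norm polynomials $Q$, of degree at most $P$, converge to some $Q_\infty\ne0$. On $\partial\Delta_j$ the function $g$ converges to $g_0=z^{-1}G(x_0,x_0;R/z)$. Lemma~\ref{prony}(b) gives $\oint_{\partial\Delta_j}z^kQ_\infty g_0\,dz=0$ for all $k\ge0$, so $Q_\infty g_0$ is regular at $z_j$. Thus $Q_\infty$ vanishes there at least to the order of the pole. By Hurwitz's theorem at least that many roots of $Q$ approach $z_j$, a contradiction. This proves (i).

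Let $\zeta_j$ be visible. As $\ep\to0$, the function $u_j=gD_j$ converges uniformly on $\Delta_j$ to a limit that is nonzero at $z_j$. Choose $\eta$ so small that this limit has no zero in $\Delta_j$ and that $|z_j|-\eta>1/q$. After enlarging $C_0$, Lemma~\ref{prony}(c) gives $\|Q_j-D_j\|=O(q^N)$. We have
$$\tilde\omega_j=\frac1{\mu_j}\oint_{|z-z_j|=3\eta}i\sigma e^{R/z}\,\frac{\partial_zQ_j}{Q_j}\,\frac{dz}{2\pi i},$$
and $|Q_j|,|D_j|\ge\eta^{\mu_j}$ on this circle. Replacing $Q_j$ by $D_j$ changes the integral by $O(q^N)$. It then becomes the mean frequency of the zeros of $W(\cdot,\ep)$ near $\zeta_j$,
$$\bar\omega_j(\ep)=\frac1{\mu_j}\oint i\sigma e^\zeta\,\frac{\partial_\zeta W(\zeta,\ep)}{W(\zeta,\ep)}\,\frac{d\zeta}{2\pi i},$$
where the contour is a small fixed circle around $\zeta_j$. This function is holomorphic near $\ep=0$ and equals $\omega_j$ there. Its Taylor expansion, with $\ep=h^2/4$, gives (\ref{expansion}).

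Finally, suppose that two admissible potentials equal $V$ at $\ep=0$ and differ by $\ep^{k+1}{\cal W}$. Apply Lemma~\ref{jost} with the coefficient of ${\cal W}$ as a second parameter. The mean frequency is holomorphic in both parameters, so the two functions $\bar\omega_j$ differ by $O(\ep^{k+1})$. By (\ref{V1}), the $c_{jk}$ do not depend on $K'$, and $c_{j1}$ is determined by the term of (\ref{V1}) linear in $\ep$. This term is (\ref{dV}). The potentials $\cV_K$ involve none of $x_0$, $\sigma$, $\rho$, $R$, and (iii) follows.
\end{proof}

For example, take $N=\lfloor A\ln(1/h)\rfloor$ with $A\ge(2K+2)/\ln(1/q)$. Then the remainder in (\ref{expansion}) is $O(h^{2K+2})$, and $T=O(\ln(1/h))$ is enough. One run, with $O(h^{-2}\ln^2h)$ grid cells, thus gives all visible modes of the window with the full second-order accuracy of the scheme. Richardson extrapolation of $K+1$ runs, with steps $h,h/2,\dots,h/2^K$, reduces the error to $O(h^{2K+2})$.

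In this regime the tolerance $\delta$ is a power of $h$. By (\ref{growth}), rounding errors in (\ref{scheme}) are amplified by at most a power of $1/h$. The integration therefore needs $O(\ln(1/h))$ digits.

\subsection{Noisy profiles}

The same extraction applies to a signal with general initial data and an arbitrary starting time. Let $\Psi$ solve (\ref{wave}) with smooth, compactly supported data $\Psi=\Psi_0$, $\partial_t\Psi=\Psi_1$ at $t=0$. The spectral theorem and the Sobolev inequality give $|\Psi(t,x_0)|\le C(1+t)e^{\nu t}$. For $\re s>\nu$,
$$\int_0^\infty\Psi(t,x_0)e^{-st}dt=\int G(x_0,\bar x;\zeta)\,(s\Psi_0+\Psi_1)(\bar x)\,d\bar x\equiv\frac{Y(\zeta)}{W(\zeta)},$$
where $Y$ is entire by Lemma~\ref{jost}. We say that the mode $\zeta_j$ is \emph{excited} if $Y(\zeta_j)\ne0$.

\begin{theorem}\label{noise}
Assume (H1) and (H2), and fix $t_0\ge0$. Let $\tilde\Psi$ be measurable, with $|\tilde\Psi(t)-\Psi(t,x_0)|\le\delta$ for $t_0\le t\le T$. Put
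$$T=\frac2{\sigma_0}\ln\frac1\delta,\qquad N=\Big\lfloor\frac{\ln(1/\delta)}{\ln(R/\rho)}\Big\rfloor,\qquad b_k=R^k\int_{t_0}^T\tilde\Psi(t)\,w_k(t)\,dt,$$
and apply Steps 2 and 3. As $\delta\to0$, every output approaches one of the $\zeta_j$. Exactly $\mu_j$ outputs approach each excited mode, and their mean frequency satisfies
\be
\tilde\omega_j-\omega_j=O(\delta^\vartheta)\qquad\hbox{for every}\quad\vartheta<\frac{\ln(R/|\zeta_j|)}{\ln(R/\rho)} .
\ee
In particular, for any finite set of excited overtones, any exponent $\vartheta<1$ is attained by taking $R$ large enough.
\end{theorem}

\begin{proof}
Let $F=Y/W-\int_0^{t_0}\Psi(t,x_0)e^{-st}dt$. The second term is entire, so $FW$ is entire and equals $Y$ at each $\zeta_j$. On $|\zeta|\le\rho$ the function $\int_{t_0}^T\tilde\Psi e^{-st}dt$ differs from $F$ by at most
$$C(\delta+e^{-\sigma_0T/2})\le C\delta\le C(\rho/R)^N .$$
This is (\ref{close}). As in the previous proof, Lemma~\ref{prony} applies, now with $D_j=(z-z_j)^{\mu_j}$. It gives the assertions on the outputs, and $\tilde\omega_j-\omega_j=O(q^N)$ for $|\zeta_j|/R<q<1$. Finally, $q^N\le q^{-1}\delta^{\ln(1/q)/\ln(R/\rho)}$.
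\end{proof}

No method that uses only the signal on such a time interval can have an exponent larger than one. Indeed, let $\Psi(t,r)$ be a gravitational perturbation of the Schwarzschild black hole of unit mass. Then $\Psi(t/M,r/M)$ is a perturbation of the black hole of mass $M$, whose frequencies are $\omega_j/M$. The conserved energies of $\Psi$ and $\partial_t\Psi$ bound the first derivatives of $\Psi$, so at a fixed radius the two signals differ by at most $C|M-1|T$. For $|M-1|=\delta/(CT)$ they are indistinguishable at the noise level $\delta$. For one of them the error is then at least of order $\delta/\ln(1/\delta)$.

\subsection{Comparison with published data}

The shift (\ref{dV}) can be evaluated in closed form for the P\"oschl--Teller potential $V=V_0/\cosh^2\kappa x$, which describes the near-extremal Schwarzschild--de Sitter black hole \cite{Cardoso}. Its modes with positive real part are
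$$\omega_n=\Omega-i\kappa(n+\tfrac12),\qquad\Omega^2=V_0-\kappa^2/4 .$$
Let $\Theta=\tanh\kappa x$. The infinitesimal change $y\to y+\tau(\Theta y'-\Theta'y/2)$ preserves the frequency and the boundary conditions. It changes the potential by
$$\tau\Big[\Theta V'+2\Theta'(V-\omega^2)-\tfrac12\Theta'''\Big]=\frac{\tau\kappa}{V_0^2}\Big[(4V_0+3\kappa^2)V^2-2V_0(V_0+\kappa^2+\omega^2)V\Big].$$
This combination therefore produces no first-order shift, and we may use it to eliminate $V^2$ from (\ref{dV}). A perturbation $\tau V$ only rescales $V_0$ and shifts $\omega_n$ by $\tau V_0/2\Omega$. Hence
\be\label{PT}
c_{n1}=\frac{V_0}{96\,\Omega}\left[\frac{10V_0\,(V_0+\kappa^2+\omega_n^2)}{4V_0+3\kappa^2}-4\omega_n^2\right].
\ee

Table~\ref{tab} compares (\ref{PT}) with the differences between the time-domain and Frobenius values in Table~II of \cite{Dubinsky}. We fix $\Omega$ and $\kappa$ from the fundamental frequency $0.117916-0.030210i$ given there, and no parameter is fitted to the errors.

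\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
mode & time-domain minus Frobenius, from \cite{Dubinsky} & $c_{n1}h^2$ from Eq.~(\ref{PT})\\
\hline
$n=0$ & $(1.8+1.8i)\times10^{-9}$ & $(1.9+1.8i)\times10^{-9}$\\
$n=1$ & $(3.7+5.3i)\times10^{-9}$ & $(3.7+5.3i)\times10^{-9}$\\
$n=2$ & $(7.6+8.7i)\times10^{-9}$ & $(7.3+8.8i)\times10^{-9}$\\
$n=3$ & $(-6.0+4.7i)\times10^{-7}$ & $(1.3+1.2i)\times10^{-8}$\\
$n=4$ & $(0.9-2.4i)\times10^{-4}$ & $(2.0+1.6i)\times10^{-8}$\\
\hline
\end{tabular}
\caption{Published errors and the predicted error of the scheme for $\ell=2$ gravitational perturbations, $M=1$, $\Lambda=0.1$, $h=0.01$.}\label{tab}
\end{table}

The comparison is only an illustration, since the potential is approximated and \cite{Dubinsky} uses the ordinary Prony fit. Still, the first three errors agree with (\ref{PT}) to a few percent. The last two are much larger than predicted, which suggests that they come from the fit rather than from the integration.

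\section{Conclusions}

Time-domain integration was known to give the first few overtones of asymptotically de Sitter black holes. We have proved that, with the Prony method applied in the variable $\ln\omega$, it converges to every overtone for a generic position of the observer. This holds equally for asymptotically flat black holes, so no auxiliary cosmological constant is needed, and it includes the modes behind the branch cut. The only possible spurious limits are the points $\omega=-ik\kappa$, which are known in advance. Away from these points the frequencies have the full order of accuracy of the scheme, with the leading error given by (\ref{dV}).

The estimates are asymptotic. We have not bounded their constants, which depend on the potential and the window and may grow rapidly with the overtone number. Analyticity at the two ends is used in an essential way, so there is no conflict with the instability of overtones under rough perturbations of the potential \cite{Jaramillo}. How many overtones are accessible at a given step and working precision, and which $\sigma$ and $R$ are best, remain questions for a numerical study. Massive fields at flat infinity, extremal horizons and rotation are outside our assumptions.

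\begin{thebibliography}{99}

\bibitem{Giesler} M.~Giesler, M.~Isi, M.~A.~Scheel, and S.~A.~Teukolsky. Black hole ringdown: the importance of overtones. {\em Phys. Rev. X}, 9:041060, 2019.

\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko. First few overtones probe the event horizon geometry. arXiv:2209.00679.

\bibitem{Leaver85} E.~W.~Leaver. An analytic representation for the quasi-normal modes of Kerr black holes. {\em Proc. Roy. Soc. Lond. A}, 402:285, 1985.

\bibitem{GPP} C.~Gundlach, R.~H.~Price, and J.~Pullin. Late-time behavior of stellar collapse and explosions. I. {\em Phys. Rev. D}, 49:883, 1994.

\bibitem{Dubinsky} A.~Dubinsky. Overtones of black holes via time-domain integration. arXiv:2404.18004.

\bibitem{Price} R.~H.~Price. Nonspherical perturbations of relativistic gravitational collapse. I. {\em Phys. Rev. D}, 5:2419, 1972.

\bibitem{Abdalla} E.~Abdalla and D.~Giugno. An extensive search for overtones in Schwarzschild black holes. {\em Braz. J. Phys.}, 37:450, 2007.

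\bibitem{Dorband} E.~N.~Dorband, E.~Berti, P.~Diener, E.~Schnetter, and M.~Tiglio. A numerical study of the quasinormal mode excitation of Kerr black holes. arXiv:gr-qc/0608091.

\bibitem{Baibhav} V.~Baibhav et al. Agnostic black hole spectroscopy: quasinormal mode content of numerical relativity waveforms and limits of validity of linear perturbation theory. {\em Phys. Rev. D}, 108:104020, 2023.

\bibitem{Rendu} A.~Renduchintala, R.~Ghosh, S.~Mukherjee, and P.~Kumar. Robust time-domain extraction of quasinormal modes and tails in nonseparable perturbation problems. arXiv:2612.23166.

\bibitem{Li1} R.~Li. Two-mode dominance and deterministic parameter bias bounds for equatorial Kerr--de Sitter ringdown. arXiv:2602.16691.

\bibitem{Li2} R.~Li. Deterministic trust regions for finite-window black-hole spectroscopy in GW250114. arXiv:2604.17558.

\bibitem{Bachelot} A.~Bachelot and A.~Motet-Bachelot. Les r\'esonances d'un trou noir de Schwarzschild. {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 59:3, 1993.

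\bibitem{Leaver86} E.~W.~Leaver. Spectral decomposition of the perturbation response of the Schwarzschild geometry. {\em Phys. Rev. D}, 34:384, 1986.

\bibitem{Weiss} L.~Weiss and R.~N.~McDonough. Prony's method, Z-transforms, and Pad\'e approximation. {\em SIAM Rev.}, 5:145, 1963.

\bibitem{Montessus} R.~de Montessus de Ballore. Sur les fractions continues alg\'ebriques. {\em Bull. Soc. Math. France}, 30:28, 1902.

\bibitem{Gonnet} P.~Gonnet, S.~G\"uttel, and L.~N.~Trefethen. Robust Pad\'e approximation via SVD. {\em SIAM Rev.}, 55:101, 2013.

\bibitem{Beauduin} K.~Beauduin. Meromorphic order from Taylor coefficients, least singular values of Hankel matrices and rational approximants. arXiv:2610.39453.

\bibitem{Costin} O.~Costin and G.~V.~Dunne. Uniformization and constructive analytic continuation of Taylor series. arXiv:2009.01962.

\bibitem{Demanet} L.~Demanet and A.~Townsend. Stable extrapolation of analytic functions. {\em Found. Comput. Math.}, 19:297, 2019.

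\bibitem{Warming} R.~F.~Warming and B.~J.~Hyett. The modified equation approach to the stability and accuracy analysis of finite-difference methods. {\em J. Comput. Phys.}, 14:159, 1974.

\bibitem{Leung} P.~T.~Leung, A.~Maassen van den Brink, K.~W.~Mak, and K.~Young. Unconventional gravitational excitation of a Schwarzschild black hole. {\em Class. Quant. Grav.}, 20:L217, 2003.

\bibitem{Maassen} A.~Maassen van den Brink. Analytic treatment of black-hole gravitational waves at the algebraically special frequency. {\em Phys. Rev. D}, 62:064009, 2000.

\bibitem{Cardoso} V.~Cardoso and J.~P.~S.~Lemos. Quasinormal modes of the near extremal Schwarzschild--de Sitter black hole. {\em Phys. Rev. D}, 67:084020, 2003.

\bibitem{Jaramillo} J.~L.~Jaramillo, R.~Panosso Macedo, and L.~Al~Sheikh. Pseudospectrum and black hole quasinormal mode instability. {\em Phys. Rev. X}, 11:031003, 2021.

\end{thebibliography}

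\end{document}
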